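\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{{\mathbb E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{Exact and Approximate Capacity Regions of\\ $K$ User Gaussian Degraded Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum capacity of the $K$-user Gaussian degraded interference channel was found by Jose and Vishwanath. This paper treats the entire capacity region. We describe an explicit region that is achieved by layered Gaussian codebooks and successive decoding. For every $K$, it equals the capacity region if each user, other than those with the best receiver, has signal to interference-plus-noise ratio at least $3+2\sqrt2$ (about $7.7$ dB). Here only users with better receivers count as interference. For every degraded channel, it is within $0.22$ bit per user of the capacity region, whatever the number of users, and the gap vanishes at high signal to noise ratio. The converse rests on an upper bound for the entropy of a sum of independent vectors, in terms of the power of one vector and the Fisher information of the other.
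\end{abstract}

\section{Introduction}
In a degraded Gaussian interference channel (IC), all receivers observe the same sum of the transmitted signals, at different noise levels. The two-user channel has a long history. Sato found its sum capacity \cite{Sato}, and Costa showed that it is equivalent to the Z channel with weak interference \cite{Costa85}. The Han-Kobayashi scheme \cite{HK} is within half a bit per real dimension of its capacity region \cite{ETW}. The second corner point was established in \cite{PW}, and tighter outer bounds appear in \cite{GNN,GNZ}. Time sharing with power control enlarges the Gaussian Han-Kobayashi region for some parameters \cite{Noiseberg}. A full solution was announced in the preprint \cite{Mixed}, but later work treats the problem as open \cite{CNNW,Liu}. Optimality of Gaussian codebooks cannot be taken for granted. It can fail for the Z channel at fixed powers \cite{Liu}, and for a two-sided channel even with power control \cite{Wydaeghe}.

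Less is known for $K$ users. Jose and Vishwanath \cite{JV} proved that successive interference cancellation achieves the sum capacity of every degraded channel. Tuninetti \cite{Tuninetti} gave other proofs, together with a broadcast outer bound on the region, and Farsani \cite{Farsani} extended the sum-capacity result to general degraded networks. Capacity regions are known to within a constant gap for certain partially connected channels \cite{BPT,ZhouYu}. We are not aware of an exact capacity region, or of a gap independent of $K$, for degraded channels with three or more distinct noise levels.

Our first goal is an entropy inequality that holds in every dimension. We show that adding an independent vector $X$ to a vector $W$ increases the entropy by no more than it does for white Gaussian vectors with the same power of $X$ and the same Fisher information of $W$. This holds once the product of these two quantities, each per dimension, is at least $3+2\sqrt2$. The scalar form of this extremal problem was posed by Liu \cite{Liu} as a limiting case of a conjecture in \cite{CNNW}. He determined when the Gaussian pair is locally optimal.

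Our second and main goal is the capacity region for arbitrary $K$. From any code we extract $K-1$ numbers, which act as the interference powers that the receivers treat as noise. We show that these numbers control the sum rates of all subsets of users at once, and that a greedy assignment of power layers meets the resulting bounds. This gives the exact capacity region above a threshold on the signal to interference-plus-noise ratio (SINR), and a gap below $0.22$ bit per user for all parameters. The sum capacity of \cite{JV} follows as a special case. We do not determine the exact region below the threshold.

Section \ref{sec:model} sets up the model, and Section \ref{sec:entropy} proves the entropy inequality. Section \ref{sec:region} derives the inner and outer bounds and combines them in Theorem \ref{thm:main}. Section \ref{sec:conclude} describes what remains open.

\section{System Model}
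\label{sec:model}

There are $K$ transmitter-receiver pairs with independent messages. As in \cite{JV}, the channel is real and has gains $h_{i,j}=a_ib_j$, power constraint $P$ and noise variance $N$. A user with $a_ib_i=0$ has zero rate and can be removed. After rescaling the inputs and outputs, the channel is
\begin{equation}
\label{eq:channel}
Y_i=\sum_{j=1}^K X_j+Z_i,\qquad Z_i\sim\calN(0,N_i),
\end{equation}
where transmitter $j$ has power constraint $P_j=b_j^2P>0$, and $N_i=N/a_i^2$. We order the users so that $N_1\ge N_2\ge\dots\ge N_K>0$. The capacity region, defined in the standard way, is denoted by $\calC$. Let
\[
Q_k=\sum_{j:\,N_j<N_k}P_j
\]
be the total power of the users whose receivers are strictly better than receiver $k$.

\subsection{Notation}
Logarithms are natural, and $\theta=3+2\sqrt2$. For a set $B$ of users, $P_B=\sum_{i\in B}P_i$ and $R_B=\sum_{i\in B}R_i$. Inequalities between vectors and the positive part $(\cdot)^+$ are componentwise. For random vectors in $\bbR^n$ we write $\ip{A}{A'}=\frac1n\Exp[A\cdot A']$ and $\|A\|^2=\ip AA$. The symbol $G_t$ denotes an $\calN(0,t\bI)$ vector independent of the other variables in the expression.

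A random vector is \emph{simple} if it has the form $V+G_t$, where $V$ takes finitely many values and $t\ge0$. It is \emph{smooth} if moreover $t>0$. A smooth vector $A$ with density $p_A$ has score $\rho_A=-\nabla\log p_A(A)$ and Fisher information per dimension $J(A)=\|\rho_A\|^2$. We use the following classical facts and their conditional versions (see, e.g., \cite{Rioul}). Here $A$ is smooth, and $X$ is simple and independent of $A$.
\begin{itemize}
\item[(F1)] $\rho_{X+A}=\Exp[\rho_A\mid X+A]$, and hence $J(X+A)\le J(A)$.
\item[(F2)] De Bruijn's identity: $\frac{d}{dt}h(A+G_t)=\frac n2J(A+G_t)$.
\item[(F3)] Stam's inequality: $1/J(A+G_t)\ge 1/J(A)+t$.
\item[(F4)] Brown's identity: $\|A-\Exp[A\mid A+G_t]\|^2=t-t^2J(A+G_t)$.
\item[(F5)] $\ip{\rho_A}{A-\Exp A}=1$, and hence $1/J(A)\le\|A-\Exp A\|^2$.
\end{itemize}
Every density below is a finite mixture of Gaussian densities with a common nonsingular covariance. Its entropy is a smooth function of the means and the covariance, and may be differentiated under the integral sign.

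\section{Upper Bound on the Entropy of a Sum}
\label{sec:entropy}

We wish to bound $h(X+W)-h(W)=I(X;X+W)$ without using the variance of $W$. The reason is that $W$ will contain interfering codewords, and a decodable codeword adds variance but almost no Fisher information. The argument has two steps. We first embed the mutual information in a three-parameter family that satisfies two differential inequalities. We then integrate them along a path on which the signal power decreases to zero.

Let $X$ be simple with mean zero and $\|X\|^2=p$. Let $W=V+G_t$ be smooth and independent of $X$. Let $(\Gamma_b)_{0\le b\le1}$ be an independent standard Brownian bridge in $\bbR^n$, and define
\[
M_b=bW+\Gamma_b\quad(0\le b\le 1),\qquad \varphi(b)=J(M_b)-\frac1b\quad(0<b\le1).
\]
Thus $\varphi(1)=J(W)-1$. The process $M$ is the F\"ollmer process of $W$, a known tool for entropy inequalities \cite{Lehec,ELS}. We need its bridge property: if $\alpha\le b\le\beta$ and $\alpha<\beta$, then
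\begin{equation}
\label{eq:bridge}
M_b-M_\alpha=\frac{b-\alpha}{\beta-\alpha}(M_\beta-M_\alpha)+G,\qquad
G\sim\calN\Big(0,\frac{(b-\alpha)(\beta-b)}{\beta-\alpha}\bI\Big),
\end{equation}
where $G$ is independent of $X$ and of the values of $M$ outside $(\alpha,\beta)$.

For $\alpha\ge0$ and $\ell>0$ with $\beta=\alpha+\ell\le1$, put
\[
U=\frac{M_\beta-M_\alpha}{\sqrt\ell},\qquad \overline U=U-\Exp[U\mid M_\alpha],
\]
and let $\rho$ be the score of $U$ conditional on $M_\alpha$.

\begin{lem}
\label{lem:phi}
We have $\|\rho\|^2=1+\ell\varphi(\beta)$. If $\alpha>0$, then $\|\overline U\|^2=1-\ell\varphi(\alpha)$. The function $\varphi$ is nondecreasing.
\end{lem}
\begin{IEEEproof}
For $\alpha=0$ the first claim is the definition of $\varphi$. Let $\alpha>0$. By (\ref{eq:bridge}) on the interval $[0,\beta]$, we have $M_\alpha=\frac\alpha\beta M_\beta+G$, where $G$ has variance $\alpha\ell/\beta$ and is independent of $M_\beta$. By Bayes' rule, the score of $M_\beta$ given $M_\alpha$ is $\rho_{M_\beta}-G/\ell$. Hence
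\[
\|\rho\|^2=\ell\Big(J(M_\beta)+\frac{\alpha}{\beta\ell}\Big)=1+\ell\varphi(\beta).
\]
Next, $\frac\beta\alpha M_\alpha$ is $M_\beta$ plus independent Gaussian noise of variance $\beta\ell/\alpha$. So (F4) gives
\[
\ell\|\overline U\|^2=\frac{\beta\ell}{\alpha}-\ell^2J(M_\alpha)=\ell-\ell^2\varphi(\alpha).
\]
Finally, $\ip{\rho}{\overline U}=1$ by (F5). Therefore $\ell(\varphi(\beta)-\varphi(\alpha))=\|\rho-\overline U\|^2\ge0$.
\end{IEEEproof}

For $0<z<1$, put $s=z/(1-z)$ and define
\[
f(\alpha,\ell,s)=\frac1nI(X;\sqrt sX+U\mid M_\alpha),\qquad
E(\alpha,\ell,z)=2f(\alpha,\ell,s)+\log(1-z)-z(p-1).
\]
Given $V$, the pair $(M_\alpha,U)$ is Gaussian. Its covariance per coordinate has determinant $\alpha(1-\beta+t\beta)$, which is positive for $\alpha>0$. Thus $E$ is smooth for $\alpha>0$, including on the boundary $\beta=1$. For $\alpha=0$ there is no conditioning, and $E(0,\cdot,\cdot)$ is smooth as well.

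\begin{lem}
\label{lem:pde}
The function $E$ is nondecreasing in $\alpha\in[0,1-\ell]$. For $\alpha>0$ and every real $\kappa$,
\begin{equation}
\label{eq:pde}
z(1-z)\,\partial_zE+(2\kappa-1)\,\ell\,\partial_\ell E\le \ell\left[\kappa^2\varphi(\alpha+\ell)-(\kappa-z)^2\varphi(\alpha)\right].
\end{equation}
For $\alpha=0$ the same holds with $\kappa=z$ and the last term omitted.
\end{lem}
\begin{IEEEproof}
Let $\alpha<\alpha'\le1-\ell$ and $Y'=\sqrt sX+(M_{\alpha'+\ell}-M_{\alpha'})/\sqrt\ell$. The triples $(X,Y',M_\alpha)$ and $(X,\sqrt sX+U,M_\alpha)$ have the same law. Since $X$ is independent of $M$,
\[
nf(\alpha,\ell,s)=I(X;Y'\mid M_\alpha)\le I(X;Y'\mid M_\alpha,M_{\alpha'})=nf(\alpha',\ell,s).
\]
The last equality holds because, by (\ref{eq:bridge}), $M_\alpha$ is a multiple of $M_{\alpha'}$ plus noise independent of $(X,Y',M_{\alpha'})$. This proves the first claim.

Now put $Y=\sqrt sX+U$. Its score conditional on $M_\alpha$ is $\hat\rho=\Exp[\rho\mid Y,M_\alpha]$. Define
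\[
\xi=\rho-\hat\rho,\qquad d=\|\xi\|^2=\|\rho\|^2-\|\hat\rho\|^2,\qquad r=\ip{\hat\rho}{\sqrt sX}.
\]
We have $nf=h(Y\mid M_\alpha)-h(U\mid M_\alpha)$. Differentiate $h(Y\mid M_\alpha)=-\Exp\log p_{Y|M_\alpha}(\sqrt sX+U\mid M_\alpha)$ in $s$. The derivative of the density with respect to its parameter integrates to zero, so
\begin{equation}
\label{eq:r}
r=2s\,\partial_sf .
\end{equation}
By (\ref{eq:bridge}), for $\tau\ge0$,
\[
f\Big(\alpha,\frac{\ell}{1+\tau},\frac{s}{1+\tau}\Big)=\frac1nI(X;\sqrt sX+U+G_\tau\mid M_\alpha).
\]
By (F2), the derivative of the right side at $\tau=0$ is $-d/2$. Hence
\begin{equation}
\label{eq:d}
d=2\ell\,\partial_\ell f+r .
\end{equation}

By independence, $X$ is orthogonal to $\rho$ and to $\overline U$. The vector $\xi$ is orthogonal to every function of $(Y,M_\alpha)$, in particular to $\hat\rho$ and to $\sqrt sX+\overline U$. Therefore
\[
\ip\xi\rho=d,\qquad \ip{\xi}{\sqrt sX}=-r,\qquad \ip{\xi}{\overline U}=r .
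\]
Using these relations, Lemma \ref{lem:phi} and $\ip{\rho}{\overline U}=1$, we obtain
\begin{align*}
0&\le\big\|\xi-\kappa\rho+(\kappa-z)\overline U+(1-z)\sqrt sX\big\|^2\\
&=(1-2\kappa)d+2(\kappa-1)r+z^2+z(1-z)p+\ell\left[\kappa^2\varphi(\beta)-(\kappa-z)^2\varphi(\alpha)\right].
\end{align*}
By (\ref{eq:d}), the first two terms sum to $(1-2\kappa)\ell\,\partial_\ell E-r$. By (\ref{eq:r}), $z(1-z)\partial_zE=r-z^2-z(1-z)p$. This gives (\ref{eq:pde}). When $\kappa=z$, the vector $\overline U$ does not appear, so the calculation is also valid at $\alpha=0$.
\end{IEEEproof}

The term $-\varphi(\alpha)$ in (\ref{eq:pde}) cannot be bounded in terms of $J(W)$. We therefore choose a path on which each such term is offset by a term $+\varphi(b)$ with $b\le\alpha$.

\begin{lem}
\label{lem:path}
Let $s_0\ge\theta$ and $z_0=s_0/(1+s_0)$. Then
\begin{equation}
\label{eq:tangent}
\frac2nI(X;\sqrt{s_0}X+W)\le\log(1+s_0)+z_0\big(p+J(W)-2\big).
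\end{equation}
\end{lem}
\begin{IEEEproof}
The claim is that $E(0,1,z_0)\le z_0\varphi(1)$. Put $u=z_0(1-z_0)$. The hypothesis gives $z_0\ge(2+\sqrt2)/4$ and $u\le1/8$.

For $1/2\le z\le z_0$, take $\alpha=0$, $\kappa=z$ and $\ell=\ell_1(z)=u/(z(1-z))$. Then $z(1-z)\ell_1'=(2\kappa-1)\ell_1$, and (\ref{eq:pde}) integrates to
\begin{equation}
\label{eq:stage1}
E(0,1,z_0)\le E(0,4u,\tfrac12)+u\int_{1/2}^{z_0}\frac{\varphi(\ell_1(z))}{(1-z)^2}\,dz .
\end{equation}
By monotonicity in $\alpha$, we have $E(0,4u,\frac12)\le E(1-4u,4u,\frac12)$.

For $0<z\le1/2$, take $\kappa=1-z$, $\ell=\ell_2(z)=16uz(1-z)$ and $\alpha=1-\ell_2(z)$. Again $z(1-z)\ell_2'=(2\kappa-1)\ell_2$. Since $\alpha$ decreases with $z$ and $\partial_\alpha E\ge0$, the change in $\alpha$ makes a nonpositive contribution to $dE/dz$. On this path, $U$ given $(M_\alpha,V)$ is Gaussian with variance $t/(1-\alpha+t\alpha)\ge\min(t,1)$. Revealing $V$ thus shows that $0\le f\le sp/(2\min(t,1))$, so $E\to0$ as $z\to0$. Hence (\ref{eq:pde}) gives
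\begin{equation}
\label{eq:stage2}
E(1-4u,4u,\tfrac12)\le16u\int_0^{1/2}\left[(1-z)^2\varphi(1)-(1-2z)^2\varphi(1-\ell_2(z))\right]dz .
\end{equation}

Write $\varphi=\varphi(1)-\omega$, where $\omega$ is nonnegative and nonincreasing by Lemma \ref{lem:phi}. The coefficient of $\varphi(1)$ is then $z_0-2u$ in (\ref{eq:stage1}) and $2u$ in (\ref{eq:stage2}). Therefore $E(0,1,z_0)\le z_0\varphi(1)+u(L_2-L_1)$, where
\[
L_1=\int_{1/2}^{z_0}\frac{\omega(\ell_1(z))}{(1-z)^2}\,dz,\qquad
L_2=16\int_0^{1/2}(1-2z)^2\,\omega(1-\ell_2(z))\,dz .
\]
In $L_1$, keep only $z\le(2+\sqrt2)/4$ and substitute $z=(1+y/\sqrt2)/2$. In $L_2$, substitute $z=(1-y)/2$. In both cases $0\le y\le1$, and $u\le 1/8$ gives
\[
\ell_1=\frac{8u}{2-y^2}\le\frac{1+y^2}{2}\le1-4u(1-y^2)=1-\ell_2 .
\]
Consequently,
\[
L_2-L_1\le\int_0^1\left[8y^2-\frac{2\sqrt2}{(\sqrt2-y)^2}\right]\omega\Big(\frac{1+y^2}2\Big)\,dy .
\]
Since $y(\sqrt2-y)\le1/2$, we have $8y^2(\sqrt2-y)^2\le2<2\sqrt2$. The bracket is negative, so $L_2\le L_1$.
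\end{IEEEproof}

These lemmas give the bound needed for the converse. Let $\varepsilon_0=0.152$ nat, which is less than $0.22$ bit.

\begin{thm}
\label{thm:entropy}
Let $X$ be simple, and let $W$ be smooth and independent of $X$. Suppose that $\|X-\Exp X\|^2\le s\sigma$ and $J(W)\le1/\sigma$, where $s,\sigma>0$. Then
\[
\frac1n\big[h(X+W)-h(W)\big]\le\frac12\log(1+s)+
\begin{cases}0,& s\ge\theta,\\ \varepsilon_0,& s<\theta.\end{cases}
\]
\end{thm}
\begin{IEEEproof}
We may take $\Exp X=0$. Denote the left side by $D$. Apply Lemma \ref{lem:path} to $cX/\sqrt{s_0}$ and $cW$, with $c^2=\sqrt{s_0/s}/\sigma$. Both $p$ and $J(cW)$ are then at most $\sqrt{s/s_0}$, so
\begin{equation}
\label{eq:D1}
D\le\frac12\log(1+s_0)+\frac{s_0}{1+s_0}\Big(\sqrt{s/s_0}-1\Big),\qquad s_0\ge\theta .
\end{equation}
If $s\ge\theta$, take $s_0=s$.

Let $s<\theta$ and $y=\sqrt s$. Taking $s_0=\theta$ in (\ref{eq:D1}) gives $D\le0.107+y/\sqrt8$. For a second bound, note that $\|\rho_{cX+W}-\rho_W/2\|^2=J(W)/4$ by (F1). As in (\ref{eq:r}),
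\[
\frac1n\frac{d}{dc}h(cX+W)=\ip{\rho_{cX+W}}{X}=\ip{\rho_{cX+W}-\rho_W/2}{X}\le\frac y2 .
\]
Integrating over $0\le c\le1$ gives $D\le y/2$. The function $y/2-\frac12\log(1+y^2)$ is increasing. The function $0.107+y/\sqrt8-\frac12\log(1+y^2)$ is decreasing on $[\sqrt2-1,\sqrt2+1]$, and $\sqrt\theta=\sqrt2+1$. Both functions are below $0.152$ at $y=0.731$, which proves the second case.
\end{IEEEproof}

For white Gaussian $X$, the bound $\frac12\log(1+s)$ holds for all $s$ by (F2) and (F3). For general $X$ a threshold is necessary. On a fraction $\lambda$ of the coordinates, let $X$ and $W$ be Gaussian with variances $s\sigma/\lambda$ and $\lambda\sigma$. On the others, let $X=0$ and let the variance of $W$ tend to infinity. In the limit $J(W)=1/\sigma$, and the entropy increases by $\frac\lambda2\log(1+s/\lambda^2)$ per dimension. This exceeds $\frac12\log(1+s)$ for $\lambda$ slightly below $1$ whenever $\log(1+s)<2s/(1+s)$. Hence $\theta\approx5.83$ cannot be replaced in Theorem \ref{thm:entropy} by a number below $3.92$.

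\section{Capacity Region of $K$-user Degraded Interference Channels}
\label{sec:region}

Consider a vector $\bq$ with $q_1\ge q_2\ge\dots\ge q_K=0$, and set $q_0=\infty$. The number $q_k$ is the interference power that receiver $k$ may treat as noise. Define
\[
\nu(v)=N_k\quad\text{for }q_k\le v<q_{k-1},\qquad
F(x)=\int_0^x\frac{dv}{2(v+\nu(v))}.
\]
Since $\nu$ is nondecreasing, $F$ is concave. Let $\calR(\bq)$ be the set of $R\in\bbR_+^K$ such that
\begin{equation}
\label{eq:region}
R_B\le F(q_k+P_B)-F(q_k),\qquad k=\max B,
\end{equation}
for every nonempty set $B$ of users. Let $\calR=\bigcup_{\bq}\calR(\bq)$.

The right side of (\ref{eq:region}) has a closed form. For $j<K$, put
\[
\delta_j(q)=\frac12\log\frac{q+N_j}{q+N_{j+1}},
\]
which is nonnegative and nonincreasing in $q$. If $l$ is the smallest index with $q_l<q_k+P_B$, then integrating piece by piece gives
\begin{equation}
\label{eq:closed}
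F(q_k+P_B)-F(q_k)=\frac12\log\frac{q_k+P_B+N_l}{q_k+N_k}-\sum_{j=l}^{k-1}\delta_j(q_j).
\end{equation}
We call $B$ \emph{connected} if $q_i<q_k+P_B$ for every $i\in B$, or equivalently if $l\le\min B$.

\subsection{Achievability}
We split messages into power layers, as in rate splitting for the multiple access channel (MAC) \cite{RU,TseHanly}. The additional rule here is that user $i$ may only occupy levels above $q_i$.

Fix $\bq$ and a permutation $\pi$, and process the users in the order $\pi(1),\dots,\pi(K)$. User $i$ receives the part $A_i$ of $[q_i,e_i)$ that is not yet assigned, where $e_i$ is the smallest number for which this part has measure $P_i$. Define
\[
R^\pi_i=\int_{A_i}\frac{dv}{2(v+\nu(v))}.
\]

\begin{lem}
\label{lem:vertex}
For every $\pi$, the vector $R^\pi$ lies in $\calC\cap\calR(\bq)$.
\end{lem}
\begin{IEEEproof}
Cut the sets $A_i$ into finitely many intervals $[a,b)$, none of which contains any $q_j$ in its interior. For each interval, its owner sends an independent Gaussian codeword of power $b-a$ and rate $\frac12\log\frac{b+\nu(a)}{a+\nu(a)}$, both reduced by arbitrarily small amounts. Receiver $i$ decodes all layers in $[q_i,\infty)$ from the top down. These include all layers of user $i$. When it reaches $[a,b)$, the lower layers have total power at most $a$, and $N_i\le\nu(a)$ because $a\ge q_i$. So the layer is decodable, and $R^\pi\in\calC$.

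For any $B$ with $k=\max B$, the set $\bigcup_{i\in B}A_i$ lies in $[q_k,\infty)$ and has measure $P_B$. Since the integrand is decreasing, $R^\pi$ satisfies (\ref{eq:region}).
\end{IEEEproof}

The next lemma uses the greedy argument for polymatroids \cite{Edmonds}.

\begin{lem}
\label{lem:greedy}
Suppose that $R\in\bbR^K$ satisfies (\ref{eq:region}) for every connected $B$. Then $R^+\in\calC\cap\calR(\bq)$. In particular, $\calR\subseteq\calC$.
\end{lem}
\begin{IEEEproof}
Fix $\pi$ and $m$, and let $B_m=\{\pi(1),\dots,\pi(m)\}$. After $m$ steps, the assigned set is the union of the intervals $[q_i,e_i)$, $i\in B_m$. Let $[a,b)$ be a maximal interval of this union, and let $B$ consist of the users $i\in B_m$ with $[q_i,e_i)\subseteq[a,b)$. The sets $A_i$, $i\in B$, partition $[a,b)$. So $a=q_k$ and $b=q_k+P_B$, where $k=\max B$. Thus $B$ is connected, and
\[
R^\pi_B=F(b)-F(a)\ge R_B.
\]
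Summing over the maximal intervals gives $R_{B_m}\le R^\pi_{B_m}$.

Given weights $\mu\in\bbR_+^K$, choose $\pi$ with $\mu_{\pi(1)}\ge\dots\ge\mu_{\pi(K)}$, and put $\mu_{\pi(K+1)}=0$. Then
\[
\sum_i\mu_iR_i=\sum_{m=1}^K(\mu_{\pi(m)}-\mu_{\pi(m+1)})R_{B_m}\le\sum_i\mu_iR_i^\pi .
\]
By the separating hyperplane theorem, $R\le R'$ for some convex combination $R'$ of the vectors $R^\pi$. Since $R'\ge0$, also $R^+\le R'$. Both $\calC$ and $\calR(\bq)$ are convex and closed under lowering rates within $\bbR_+^K$, so Lemma \ref{lem:vertex} completes the proof.
\end{IEEEproof}

\subsection{Outer Bound}
Let $R\in\calC$, and take a sequence of codes whose rates tend to $R$ and whose error probabilities tend to zero. From now on $X_i,Z_i\in\bbR^n$ denote the codeword and the noise at block length $n$. The $X_i$ are independent and finitely valued, with $\|X_i\|^2\le P_i$. Put $S_k=\sum_{j>k}X_j$.

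We first extract a vector $\bq$ from the code. Matching entropies to Gaussian values goes back to Bergmans' converse for the broadcast channel \cite{Bergmans}. Here we match differences of entropies.

\begin{lem}
\label{lem:q}
There are numbers $q_1\ge\dots\ge q_K=0$ with $q_k\le Q_k$ such that
\begin{align}
h(S_k+Z_k)-h(S_k+Z_{k+1})&=n\,\delta_k(q_k), && k<K,\label{eq:match}\\
J(S_k+Z_k)&\le\frac1{q_k+N_k}, && k\le K.\label{eq:fisher}
\end{align}
\end{lem}
\begin{IEEEproof}
For $t>0$, let $\sigma_k(t)=1/J(S_k+G_t)-t$. By (F3), $\sigma_k$ is nondecreasing. By (F1) and (F5),
\[
0\le\sigma_{k+1}(t)\le\sigma_k(t)\le\sum_{j>k}P_j .
\]
Inequality (\ref{eq:fisher}) says that $q_k\le\sigma_k(N_k)$. It holds for $q_K=0$, and we proceed downward in $k$. The induction hypothesis gives $q_{k+1}\le\sigma_{k+1}(N_{k+1})\le\sigma_k(N_{k+1})$.

If $N_k=N_{k+1}$, take $q_k=q_{k+1}$. Then both sides of (\ref{eq:match}) vanish, (\ref{eq:fisher}) holds, and $q_k\le Q_{k+1}=Q_k$. If $N_k>N_{k+1}$, then by (F2) the left side of (\ref{eq:match}) equals
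\[
n\int_{N_{k+1}}^{N_k}\frac{dt}{2(\sigma_k(t)+t)} .
\]
By the intermediate value theorem, this is $n\delta_k(q_k)$ for some $q_k\in[\sigma_k(N_{k+1}),\sigma_k(N_k)]$. This choice satisfies (\ref{eq:fisher}) and $q_{k+1}\le q_k\le\sum_{j>k}P_j=Q_k$.
\end{IEEEproof}

The same $\bq$ serves for every subset of users. Define
\begin{equation}
\label{eq:eps}
\varepsilon_k=\begin{cases}0,&\text{if }Q_k=0\text{ or }P_k\ge\theta(N_k+Q_k),\\ \varepsilon_0,&\text{otherwise,}\end{cases}\qquad 1\le k\le K.
\end{equation}

\begin{lem}
\label{lem:outer}
For every nonempty $B$ with $k=\max B$, and every $l\le\min B$,
\begin{equation}
\label{eq:outer}
R_B\le\frac12\log\frac{q_k+P_B+N_l}{q_k+N_k}-\sum_{j=l}^{k-1}\delta_j(q_j)+\varepsilon_k+o(1).
\end{equation}
\end{lem}
\begin{IEEEproof}
For $l-1\le j\le k$, let $T_j=S_k+\sum_{i\in B,\,i>j}X_i$. For $i\in B$, give receiver $i$ all codewords that do not appear in $T_{i-1}$. Fano's inequality yields
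\[
nR_i\le h(T_{i-1}+Z_i)-h(T_i+Z_i)+o(n).
\]
For $l\le i\le k$ with $i\notin B$, this difference of entropies is zero. Summing over $l\le i\le k$ and regrouping,
\begin{equation}
\label{eq:telescope}
nR_B\le h(T_{l-1}+Z_l)-h(S_k+Z_k)-\sum_{j=l}^{k-1}\big[h(T_j+Z_j)-h(T_j+Z_{j+1})\big]+o(n).
\end{equation}
The vector $S_j$ is $T_j$ plus an independent vector, so $J(T_j+G_t)\ge J(S_j+G_t)$ by (F1). By (F2) and (\ref{eq:match}), the $j$-th bracket in (\ref{eq:telescope}) is at least $n\delta_j(q_j)$.

The first two terms of (\ref{eq:telescope}) equal $h(X+W)-h(W)$, where
\[
X=\sum_{i\in B}X_i+G_{N_l-N_k},\qquad W=S_k+Z_k .
\]
By (\ref{eq:fisher}) and the independence of the codewords, Theorem \ref{thm:entropy} applies with
\[
\sigma=q_k+N_k,\qquad s=\frac{P_B+N_l-N_k}{q_k+N_k}\ge\frac{P_k}{N_k+Q_k}.
\]
This proves (\ref{eq:outer}) when $Q_k>0$. If $Q_k=0$, then $q_k=0$, and we use instead
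\[
h(X+W)-h(W)\le I(X;X+Z_k)\le\frac n2\log(1+s).
\]
\end{IEEEproof}

\subsection{Capacity Region}
Combining the two bounds gives the main result.

\begin{thm}
\label{thm:main}
Consider any $K$-user Gaussian degraded interference channel (\ref{eq:channel}), and let $\calR$ be the union of the regions (\ref{eq:region}) over $q_1\ge\dots\ge q_K=0$. Then $\calR\subseteq\calC$, and the following hold.
\begin{enumerate}
\item[(a)] If $P_k\ge(3+2\sqrt2)(N_k+Q_k)$ for every $k$ with $N_k>N_K$, then
\[
\calC=\calR .
\]
\item[(b)] For all parameters, $R\in\calC$ implies $(R_1-\varepsilon_1,\dots,R_K-\varepsilon_K)^+\in\calR$, with $\varepsilon_k$ as in (\ref{eq:eps}). Thus $\calR$ is within $0.22$ bit per user of $\calC$, and users that meet the condition in (a) lose nothing.
\item[(c)] If $P_{\min}=\min_kP_k>\theta N_1$, then the implication in (b) also holds with every $\varepsilon_k$ replaced by
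\[
\eta=-\frac12\log\Big(1-\frac{\theta N_1}{P_{\min}}\Big).
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
The inclusion $\calR\subseteq\calC$ is part of Lemma \ref{lem:greedy}. Let $R\in\calC$. The vectors $\bq$ from Lemma \ref{lem:q} lie in a compact set, so they converge along a subsequence of the codes. For the limit $\bq$, all the inequalities (\ref{eq:outer}) hold without the $o(1)$ term. By (\ref{eq:closed}), and since $k\in B$, the vector $(R_i-\varepsilon_i)_i$ satisfies (\ref{eq:region}) for every connected $B$. Lemma \ref{lem:greedy} gives (b). Under the hypothesis of (a) all $\varepsilon_k$ vanish, so (a) follows.

For (c), put $\bar q=P_{\min}/\theta-N_1>0$ and $q_k'=\min(q_k,\bar q)$. The $q_k'$ are still ordered and still satisfy (\ref{eq:fisher}). Repeat the proof of Lemma \ref{lem:outer} with $\sigma=q_k'+N_k$. Now $s\ge P_{\min}/(\bar q+N_1)=\theta$, so Theorem \ref{thm:entropy} has no error term. Moreover, $\delta_j(q_j)\ge\delta_j(q_j')-\delta_j(\bar q)$, and
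\[
\sum_{j=1}^{K-1}\delta_j(\bar q)\le\frac12\log\frac{\bar q+N_1}{\bar q}=\eta .
\]
Hence (\ref{eq:outer}) holds with $\bq'$ in place of $\bq$ and $\eta$ in place of $\varepsilon_k$. We conclude as before.
\end{IEEEproof}

For example, (a) applies for every $K$ when $P_k=7^{K-k}P_K$ and $P_K\ge6N_1$, whatever the other noise variances. The gap in (c) is $O(N_1/P_{\min})$, uniformly in $K$ and in the ratios of the powers.

\begin{rem}
The sum capacity of \cite{JV} follows for all parameters. Take $B=\{1,\dots,K\}$ and $l=1$ in (\ref{eq:outer}), where $\varepsilon_K=0$. Since $\delta_j$ is nonincreasing and $q_j\le\sum_{i>j}P_i$, we get
\[
\sum_{k=1}^KR_k\le\frac12\sum_{k=1}^K\log\Big(1+\frac{P_k}{N_k+\sum_{j>k}P_j}\Big).
\]
The vector $R^\pi$ with $q_k=\sum_{j>k}P_j$ attains this bound.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} holds unchanged for the channels
\[
Y_i=\sum_{j<i}g_{i,j}X_j+\sum_{j\ge i}X_j+Z_i,\qquad\text{each } g_{i,j}=0\text{ or }|g_{i,j}|\ge1,
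\]
which include channels of full rank. The outer bound is the same, because receiver $i$ is given $X_1,\dots,X_{i-1}$. For achievability, the layers in $[q_i,\infty)$ form a Gaussian MAC at receiver $i$. The layers treated as noise belong to users $j>i$, whose gains are unchanged. The proof of Lemma \ref{lem:vertex} shows that the layer rates lie in the capacity region of this MAC when all $g_{i,j}=1$. They still do when some layers are removed or amplified, so joint decoding of the Gaussian codebooks succeeds. A corresponding extension for the sum capacity appears in \cite{Tuninetti}.
\end{rem}

\section{Conclusion}
\label{sec:conclude}
Layered Gaussian coding achieves the capacity region of the $K$-user degraded interference channel above an SINR of $3+2\sqrt2$. For all parameters it is within $0.22$ bit per user, and the gap vanishes at high signal to noise ratio. The exact region at low SINR is not settled here. It cannot always equal $\calR$, since time sharing with power control can do better already for two users \cite{Noiseberg}. We also do not claim that the threshold is optimal. It enters only through Theorem \ref{thm:entropy}, so any smaller threshold for that inequality carries over to Theorem \ref{thm:main} for every $K$.

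\end{document}
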